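# Stein identities are intertwinings: a short proof of the product rule for Stein operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaunt, Mijoule and Swan showed how to write down a Stein operator for products and powers of independent random variables that have two-term Stein operators. We derive all of their rules at once from one observation: a two-term Stein identity is an intertwining relation, and intertwining relations can be multiplied. The proof is self-contained and needs neither densities nor moments.

## 1. Known results and what is new

Write $\theta=x\,\frac{d}{dx}$ and $T_r=\theta+r$, and let $x^p$ also denote multiplication by $x^p$. A linear differential operator $A$ is a *Stein operator* for $X$ if $\mathbb E[Af(X)]=0$ on a class of test functions. Following [1], this class must contain $C_c^\infty(\mathbb R)$. When negative or fractional powers occur, test functions supported away from $0$ suffice.

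Gaunt [2, 3] found Stein operators for products of independent normal, beta and gamma variables by repeated conditioning. Gaunt, Mijoule and Swan [1] extended this to a general calculus for operators $L-x^pK$, where $L$ and $K$ commute with dilations. Their main result has four parts, in which $X$ and $Y$ are independent and have smooth densities.

* **(A) Products** [1, Proposition 2.4]. If $X$ and $Y$ have Stein operators $L_X-x^pK_X$ and $L_Y-x^pK_Y$, and $L_X,K_X,L_Y,K_Y$ commute with each other and with dilations, then $XY$ has the Stein operator $L_XL_Y-x^pK_XK_Y$. The same holds for any number of factors.
* **(B) Raising the exponent** [1, Lemma 2.11]. If $X$ has the Stein operator $P(\theta)-x^pQ(\theta)$, where $P,Q$ are real-rooted polynomials, then for each $k\ge1$ it also has the Stein operator
$$\prod_{j=0}^{k-1}P(\theta+jp)-x^{kp}\prod_{j=0}^{k-1}Q(\theta+jp).$$
* **(C) Unequal exponents** [1, Proposition 2.12]. If the exponents for $X$ and $Y$ differ, a Stein operator for $XY$ is obtained by raising both to their least common multiple with (B) and then applying (A).
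* **(D) Powers** [1, Section 2.5]. For $X$ as in (B), the variable $X^\gamma$ has the Stein operator $P(\gamma\theta)-x^{p/\gamma}Q(\gamma\theta)$, and $1/X$ has the Stein operator $Q(-\theta-p)-x^pP(-\theta-p)$.

The proof in [1] is the simplest previous one that I know. It obtains (A) from a chain of nine equalities, conditioning first on one variable and then on the other, followed by induction on the number of factors. It obtains (B) from a second induction with its own chain of expectations, and (D) from a further computation. The sequel [4] uses conditioning for certain three-term operators. The Weyl algebra approach of [5] concerns the existence and structure of polynomial Stein operators.

**What is new** here is the proof. Put $\Lambda f(x)=\mathbb Ef(xX)$. The Stein identity for $L-x^pK$ can be rewritten as
$$(x^pL)\,\Lambda=\Lambda\,(x^pK).$$
Relations of the form $U\Lambda=\Lambda V$ can be multiplied together. Rule (B) is the $k$th power of one such relation, rule (A) is the product of several, and rule (C) is a product of powers.

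The proof also gives an explicit class of test functions. It covers heavy-tailed factors, for which the conditioning proof passes through a divergent integral (Section 4).

Dilation invariance of $\theta$ and the rule $\theta x^p=x^p(\theta+p)$ are already central in [1, 3]. Intertwining by multiplicative kernels such as $\Lambda$ is a classical tool for Markov semigroups; see Carmona, Petit and Yor [6]. I have not seen it used to prove (A)–(D). No result from these papers is used below.

## 2. The theorem and its proof

Let $\mathbb R^*=\mathbb R\setminus\{0\}$. Integer powers have their usual meaning. A non-integer power $x^a$ may be fixed to mean either $|x|^a$ or $\operatorname{sgn}(x)|x|^a$. We use only that $(xy)^a=x^ay^a$ and $\theta(x^a)=ax^a$.

**Theorem.** *Let $X_1,\dots,X_d$ be independent and almost surely nonzero. Suppose that, for polynomials $P_i,Q_i$ and real numbers $p_i$,*
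$$\mathbb E[P_i(\theta)g(X_i)]=\mathbb E[X_i^{p_i}\,Q_i(\theta)g(X_i)]\qquad\text{for all } g\in C_c^\infty(\mathbb R^*).\tag{1}$$
*Given real numbers $\gamma_i\ne0$ and integers $k_i\ge1$, put*
$$Z=\prod_{i}X_i^{\gamma_i},\qquad W=\prod_i (X_i^{p_i})^{k_i},$$
$$P(s)=\prod_{i}\prod_{j=0}^{k_i-1}P_i(\gamma_is+jp_i),\qquad Q(s)=\prod_{i}\prod_{j=0}^{k_i-1}Q_i(\gamma_is+jp_i).$$
*Then*
$$\mathbb E[P(\theta)f(Z)]=\mathbb E[W\,Q(\theta)f(Z)]\tag{2}$$
*for every $f\in C^\infty(\mathbb R^*)$ such that $\theta^jf(Z)$ is integrable for $0\le j\le\deg P$ and $W\theta^jf(Z)$ is integrable for $0\le j\le\deg Q$.*

*In particular, if $W=Z^m$, then $P(\theta)-x^mQ(\theta)$ is a Stein operator for $Z$.*

When $W=Z^m$, the integrability conditions hold for all $f\in C_c^\infty(\mathbb R^*)$, and for all $f\in C_c^\infty(\mathbb R)$ if $m\ge0$, because the variables concerned are then bounded.

**Proof.** Let $\mathcal D=C_c^\infty((\mathbb R^*)^d)$ and $\theta_i=x_i\,\partial/\partial x_i$. For $F\in\mathcal D$ set
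$$\Lambda F(x)=\mathbb E F(x_1X_1,\dots,x_dX_d),\qquad U_i=x_i^{p_i}P_i(\theta_i),\qquad V_i=x_i^{p_i}Q_i(\theta_i).$$

*Step 1: intertwine.* Each $\theta_i$ commutes with dilations, and all $\theta$-derivatives of $F$ are bounded. So $\Lambda F$ is smooth and $\theta_i\Lambda F=\Lambda\theta_iF$. Hold $x$ and the $X_l$ with $l\neq i$ fixed, and apply (1) to $g(y)=F(x_1X_1,\dots,x_iy,\dots,x_dX_d)$. Multiplying by $x_i^{p_i}$ and averaging over the other variables gives
$$U_i\Lambda=\Lambda V_i\quad\text{on }\mathcal D.$$

*Step 2: multiply.* Each $V_i$ maps $\mathcal D$ into itself, so
$$U_1^{k_1}\cdots U_d^{k_d}\,\Lambda=\Lambda\,V_1^{k_1}\cdots V_d^{k_d}.\tag{3}$$
Since $\theta x^p=x^p(\theta+p)$, every polynomial $R$ satisfies $(x^pR(\theta))^k=(x^{p})^k\prod_{j=0}^{k-1}R(\theta+jp)$. Hence (3), applied to $F\in\mathcal D$ and evaluated at $x=(1,\dots,1)$, reads
$$\mathbb E\Big[\prod_{i,j}P_i(\theta_i+jp_i)F(X_1,\dots,X_d)\Big]=\mathbb E\Big[W\prod_{i,j}Q_i(\theta_i+jp_i)F(X_1,\dots,X_d)\Big].\tag{4}$$

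*Step 3: substitute.* Let $z=\prod_i x_i^{\gamma_i}$. On functions of $z$, the operator $\theta_i$ acts as $\gamma_i\theta$. So (2) is (4) with $F=f(z)$. To justify this choice of $F$, take $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near $0$, and apply (4) to
$$F_n(x)=f(z)\,\chi\big(\tfrac1n\log|x_1|,\dots,\tfrac1n\log|x_d|\big).$$
Near any given point, $F_n=f(z)$ for large $n$. Each $\theta$-derivative of the cutoff is bounded uniformly in $n$. By Leibniz's rule, the two integrands in (4) are therefore dominated by constant multiples of $\sum_{j\le\deg P}|\theta^jf(Z)|$ and $\sum_{j\le\deg Q}|W\theta^jf(Z)|$. Dominated convergence gives (2). ∎

## 3. Rules (A)–(D) are special cases

The variables in [1] have densities, so they are almost surely nonzero.

Rule (A) is phrased for operators that commute with the dilations $\tau_af(x)=f(ax)$. This is no more general than (1). For a linear differential operator $L$, there is a polynomial $R$ with $Lf(1)=R(\theta)f(1)$ for all $f$. If $L$ commutes with dilations, replacing $f$ by $\tau_af$ gives $L=R(\theta)$ on $\mathbb R^*$.¹

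Also, putting $g=x^{-p_i}h$ in (1) shows that we may always make the replacement
$$\big(P_i(s),\,Q_i(s),\,p_i\big)\ \longrightarrow\ \big(Q_i(s-p_i),\,P_i(s-p_i),\,-p_i\big).\tag{5}$$

Each rule is now a choice of parameters in the Theorem.

| Rule | $d$ | $\gamma_i$ | $k_i$ | $m$ |
|---|---|---|---|---|
| (A), all $p_i=p$ | any | $1$ | $1$ | $p$ |
| (B) | $1$ | $1$ | $k$ | $kp$ |
| (C) | any | $1$ | $m/p_i$ | $\operatorname{lcm}(p_1,\dots,p_d)$ |
| (D), powers | $1$ | $\gamma$ | $1$ | $p/\gamma$ |
| (D), inverse, after (5) | $1$ | $-1$ | $1$ | $p$ |

If $X$ takes negative values, the fourth row presupposes that $(x^\gamma)^{p/\gamma}=x^p$, as does the computation in [1]. Identity (2) itself needs no such condition.

For example, the law $N(0,\sigma^2)$ has the operator $\sigma^2T_1-x^2$, and the law $\Gamma(r,\lambda)$ has the operator $T_r-\lambda x$. Taking $(k_1,k_2)=(1,2)$ gives the operator $\sigma^2T_1T_rT_{r+1}-\lambda^2x^2$ for their independent product.

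¹ It is enough that $A=L-x^pK$ is a differential operator, as [1, Definition 1.1] requires. For $p\neq0$, the identity $\tau_2A\tau_2^{-1}-A=(1-2^p)x^pK$ shows that $K$ and $L$ are differential operators on $\mathbb R^*$. The case $p=0$ is trivial. There $A=R(\theta)$, and (2) with $f=|x|^{it}$ gives $R(it)\,\mathbb E|X|^{it}=0$ for all real $t$, so $R=0$.

## 4. Remarks

These remarks are not part of the proof.

**The conditioning proof also needs a limiting argument.** The proof of (A) in [1] exchanges the order of integration in $\mathbb E[X^pK_XL_Yf(XY)]$. This expectation need not exist.

Let $X,Y$ be independent standard Cauchy variables, a case included in [1, Section 3.2]. Here $p=2$, $L=T_1$ and $K=-T_1$. Let $f\in C_c^\infty(\mathbb R)$ be nonzero. Then $h=T_1^2f$ is nonzero, because $T_1f=(xf)'$. As $|x|\to\infty$,
$$\mathbb E|h(xY)|=\frac1\pi\int|h(u)|\,\frac{|x|}{x^2+u^2}\,du\sim\frac{\|h\|_{L^1}}{\pi|x|}.$$
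Since $\mathbb E|X|=\infty$, it follows that $\mathbb E|X^2h(XY)|=\infty$ for every such $f$. The cutoff in Step 3 thus supplies a justification that the earlier proof omits. In Steps 1 and 2, every integrand is bounded.

**Multiplying moment recurrences is not enough.** Formally, putting $g=x^s$ in (1) gives $P_i(s)\,\mathbb EX_i^s=Q_i(s)\,\mathbb EX_i^{s+p_i}$, and multiplying these recurrences suggests (2). But a Cauchy variable has $p=2$, and $\mathbb E|X|^s$ is finite only for $-1<s<1$. So there is no $s$ for which both moments exist. Relation (3) performs the same multiplication with objects that always exist.

**Which monomials are covered.** Suppose the numbers $p_i/\gamma_i$ are nonzero rational multiples of one another. By (5) we may take them all positive. Choose the $k_i$ so that $m=k_ip_i/\gamma_i$ does not depend on $i$. Then $|W|=|Z|^m$. We have $W=Z^m$ if the $X_i$ are positive, or if $m$ and all $p_i,\gamma_i$ are integers. In any case, taking all $k_i$ even gives $W=|Z|^m$, so (2) is a Stein identity for $Z$.

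This commensurability is also needed to combine (A)–(D) in [1], and it cannot simply be dropped. Let $X,Y$ be independent standard exponential variables and let $Z=XY^{\sqrt2}$. Its moments are $\mu_n=n!\,\Gamma(1+\sqrt2\,n)$. A differential operator with polynomial coefficients is a finite sum $\sum_{j\in\mathbb Z}x^jR_j(\theta)$. If it is a Stein operator for $Z$, testing on $x^n$, cut off at infinity, gives
$$\sum_jR_j(n)\,\mu_{n+j}/\mu_n=0\qquad\text{for all large } n.$$
By Stirling's formula, the nonzero terms have the pairwise distinct orders of growth $n^{\deg R_j+(1+\sqrt2)j}$, so they cannot cancel. Hence $Z$ has no nonzero polynomial Stein operator.
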